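\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bks}{\backslash}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Ideal}{Ideal}
\DeclareMathOperator{\spam}{span}
\DeclareMathOperator{\Sym}{Sym}
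\DeclareMathOperator{\Mult}{Mult}

\begin{document}

\title{Fractional zonotopal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zonotopal algebra attaches to a matrix $X$ ideals generated by powers of linear
forms. Their Hilbert series depend only on the matroid of $X$, and their kernels
can be recovered from the integer points of a zonotope. In the classical and
hierarchical theories, the exponents are obtained by counting columns of $X$ and
then shifting the count.

We replace the count by an arbitrary real polymatroid, rounded down. For all the
resulting ideals we prove, over $\C$, a single formula for the Hilbert series in
terms of chains of flats. The error of less than one that rounding permits is
optimal: the Hilbert series is no longer matroidal if any larger error is allowed.
For integer $X$, we prove that the kernel lies in the least space of the integer
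points of every translate of an associated polytope. The central, internal and
semi-internal spaces are special cases. Unlike the classical formulas, the new one
is false in characteristic two.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\subsection{Motivation}

The Hilbert series of an ideal generated by powers of linear forms is usually
sensitive to the exact position of the forms. Zonotopal algebra provides families
of such ideals for which only a matroid matters. Our subject is the extent of these
families. We first fix the notation.

Let $X$ be a complex $n\times N$ matrix of rank $n\ge1$ without zero columns,
regarded also as the multiset of its columns. Let
$$\Pi:=\C[t_1,\ldots,t_n],$$
and let $\Pi_j^0$ consist of the forms of degree $j$. Put $p_x(t):=\sum_i x_it_i$
for $x\in\C^n$, and $p_Y:=\prod_{y\in Y}p_y$ for $Y\subset X$. The {\bf kernel} of a
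homogeneous ideal $\CI$ is
$$\ker\CI:=\{g\in\Pi:\ p(D)g=0\ \text{for all }p\in\CI\}.$$
It has the same Hilbert series as $\Pi/\CI$.

A {\bf flat} is a subspace of $\C^n$ spanned by columns of $X$. We write $\CL(X)$
for the set of flats other than $\C^n$, so that $0\in\CL(X)$. For a flat $F$, set
$$r(F):=\dim F,\qquad c(F):=n-r(F),\qquad m(F):=\#(X\bks F),$$
and let $F^\perp$ be the common zero set of the forms $p_x$, $x\in F$. A {\bf facet}
is a flat with $c(F)=1$. Every function $e:\CL(X)\to\Z$ defines a {\bf power ideal}
\begin{equation}\label{eq:power}
\Ideal\{p_\eta^{e(F)}:\ F\in\CL(X),\ \eta\in F^\perp\},
\end{equation}
where a power with a non-positive exponent is read as $1$. Let $\deg_Fg$ be the
degree of $\eta\mapsto g(t+\eta)$ on $F^\perp$, for generic $t$, with
$\deg_F0=-\infty$. The kernel of (\ref{eq:power}) is then
$$\{g\in\Pi:\ \deg_Fg<e(F)\ \text{for all }F\in\CL(X)\}.$$

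The {\bf central space} of $X$ is
$$\CP(X):=\spam\{p_Y:\ Y\subset X,\ X\bks Y\text{ spans }\C^n\}.$$
For a nonempty independent set $I\subset X$, the {\bf semi-internal space} is
$\CP_-(X,I):=\bigcap_{b\in I}\CP(X\bks b)$. If $I$ is a basis, this is the
{\bf internal space}. For real $X$ the following is known.

\begin{theorem}[\cite{HR,HRX}]\label{th:known}
\hfill
\begin{enumerate}
\item $\CP(X)$ is the kernel of the ideal generated by the powers $p_\eta^{m(F)}$,
where $F$ is a facet and $\eta\in F^\perp$.
\item $\CP_-(X,I)$ is the kernel of the ideal obtained by lowering these exponents
by one at the facets that do not contain $I$.
\item The Hilbert series of these spaces depend only on the matroid of $X$ and
on $I$.
\end{enumerate}
\end{theorem}

\subsection{The least map}

\begin{definition}
If $h\ne0$ is analytic at the origin, its {\bf least term} $h_\downarrow$ is the
nonzero homogeneous component of lowest degree in its Taylor series. For a finite
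set $V\subset\R^n$, the {\bf least space} $\Pi(V)$ is spanned by the least terms of
the nonzero linear combinations of the functions $t\mapsto \exp(v\cdot t)$, $v\in V$.
\end{definition}

\begin{theorem}[\cite{BR}]\label{th:least}
Restriction to $V$ is an isomorphism from $\Pi(V)$ onto $\C^V$.
\end{theorem}

When $X$ is unimodular, $\CP(X)$ is the least space of the integer points in a
generic translate of the zonotope $\sum_{x\in X}[0,x]$; see \cite{HR}. This is the
geometric side of the theory.

\subsection{Hilbert series}

Holtz and Ron \cite{HR} treated the exponents $m(F)-1$, $m(F)$ and $m(F)+1$.
Ardila and Postnikov \cite{AP} studied all constant shifts. The correction to their
paper shows that a sufficiently negative shift produces Hilbert series that are not
matroidal. Holtz, Ron and Xu \cite{HRX} allowed the shift to vary with the flat, and
Lenz \cite{Le} combined the two extensions. In the matroidal cases, these papers
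compute the Hilbert series by counting independent sets according to their
activities, or by deletion and contraction. Recently, Crowley and Larson \cite{CL}
realized kernels of power ideals, including many hierarchical ones, as spaces of
sections of line bundles on augmented wonderful varieties, and used this to study
them cohomologically.

\subsection{Fractional setups}

Suppose that each column $x$ is repeated $w_x$ times, and write
$w(S):=\sum_{x\in S}w_x$. The central space of the enlarged matrix turns out to
consist of the polynomials $g$ such that
$$\deg_Fg+c(F)\le w(X\bks F)\qquad\text{for all }F\in\CL(X).$$
These inequalities still make sense for real weights $w_x\ge0$. They also make sense
if $w$ is replaced by any nondecreasing submodular function $f$ on the subsets of
$X$. Call the space that they define $\CP(X,f)$. Products of columns with real
exponents are not polynomials, so the usual bases are not available. We ask:
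\begin{itemize}
\item Is the Hilbert series of $\CP(X,f)$ determined by $f$ and the matroid of $X$,
and is there a formula for it?
\item Is $\CP(X,f)$ still related to integer points by the least map?
\item May the exponents be moved further away from a submodular function?
\end{itemize}

The first answer is yes. Theorem~\ref{th:main} gives an exact sequence, indexed by
chains of flats, that computes $\CP(X,f)$ for every $X$ and every $f$. Theorem
\ref{th:points} answers the second question: for every integer matrix $X$,
unimodular or not, $\CP(X,f)$ lies in the least space of the integer points of
\emph{every} translate of a polytope $Z(X,f)$. When $f$ is given by weights, this
polytope is the weighted zonotope, and we obtain a matroidal lower bound for the
number of its integer points in any position. The third answer is no, in the precise
sense of Theorem~\ref{th:sharp}.

The proofs rest on known vanishing theorems for multiplier ideals. Musta\c{t}\u{a}
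\cite{Mu} computed the multiplier ideals of an arrangement, and Teitler \cite{Te}
simplified and extended the computation; Lemma~\ref{lem:mult} is their argument,
applied to an ideal. The closest earlier use of these tools is by Budur and Saito
\cite{BS}, who proved that the jumping coefficients and the spectrum of an
arrangement are combinatorial. The passage from power ideals to line bundles is the
viewpoint of \cite{CL}. To our knowledge, the spaces $\CP(X,f)$ for real $f$, the
exact sequence that computes them, and Theorems~\ref{th:points} and~\ref{th:sharp}
are new.

\begin{remark}
We do not extend every part of the classical theory. The new family contains the
central and semi-internal spaces, but we make no such claim for the external and
semi-external ones. We construct neither a basis of $\CP(X,f)$ nor a complementary
ideal, and Theorem~\ref{th:points} asserts an inclusion rather than an equality.
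Remark~\ref{rem:fano} shows that no counting rule valid for all matroids can
reproduce our formula.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fractional zonotopal spaces}
\subsection{A review of multiplier ideals}\label{sec:review}

Let $\PP:=\PP^{n-1}$, with homogeneous coordinate ring $\Pi$. Let $\fa\ne0$ be an
ideal sheaf on $\PP$, and let $\pi:W\to\PP$ be a log resolution with
$\fa\CO_W=\CO_W(-G)$. For rational $\gamma>0$, the {\bf multiplier ideal}
$$\Mult(\fa^\gamma):=\pi_*\CO_W(K_{W/\PP}-\fl{\gamma G})$$
does not depend on $\pi$ \cite[\S9.2]{La}. We need Nadel's vanishing theorem in the
following form.

\begin{theorem}[{\cite[\S9.4]{La}}]\label{th:nadel}
If $\fa$ is generated by forms of degree $d$, then
$H^i(\PP,\Mult(\fa^\gamma)(j))=0$ whenever $i>0$ and $j+n>\gamma d$.
\end{theorem}

We also use the wonderful model $\pi:W\to\PP$ of De Concini and Procesi \cite{DP}.
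It is obtained by blowing up the strict transforms of the subspaces $\PP(F^\perp)$,
$0\ne F\in\CL(X)$, in order of increasing dimension. The variety $W$ is smooth, and
each of these flats gives a prime divisor $E_F$. The union of the $E_F$ has simple
normal crossings, and several of them meet only if their flats form a chain. The
order of a function along $E_F$ is its order of vanishing along $\PP(F^\perp)$, and
\begin{equation}\label{eq:wonder}
K_{W/\PP}=\sum_F(r(F)-1)E_F,\qquad \pi^*\{p_x=0\}=\sum_{F\ni x}E_F .
\end{equation}

\subsection{Introduction and analysis of fractional zonotopal spaces}

A {\bf polymatroid} on $X$ is a nondecreasing function $f$ from the subsets of $X$
to $\R$ such that $f(\emptyset)=0$ and
$$f(S)+f(T)\ge f(S\cup T)+f(S\cap T)\qquad\text{for all }S,T\subset X.$$
Nonnegative weights $w$ give an example. No compatibility between $f$ and the
matroid of $X$ is required.

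\begin{definition}
For a polymatroid $f$ on $X$ and $F\in\CL(X)$, put
$$e_f(F):=\fl{f(X\bks F)}-c(F)+1,\qquad \Pi_F:=\{g\in\Pi:\ \deg_Fg<e_f(F)\}.$$
The {\bf fractional zonotopal space} is
$$\CP(X,f):=\bigcap_{F\in\CL(X)}\Pi_F.$$
It is the kernel of the power ideal (\ref{eq:power}) with $e=e_f$.
\end{definition}

The condition at $F=0$ bounds the total degree by $\fl{f(X)}-n$, so $\CP(X,f)$ is
finite-dimensional. We first locate the classical spaces in this family.

\begin{proposition}\label{pr:classical}
Let $X$ be real.
\begin{enumerate}
\item If $f(S)=\#S$, then $\CP(X,f)=\CP(X)$.
\item If $f(S)=\#S-\#(S\cap I)/n$, then $\CP(X,f)=\CP_-(X,I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the second case, $\fl{f(X\bks F)}$ equals $m(F)$ if $I\subset F$, and $m(F)-1$
otherwise. In both cases, therefore, the values of $e_f$ at the facets are the
exponents of Theorem~\ref{th:known}. This gives the inclusions $\subset$.
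Conversely, if $X\bks Y$ spans $\C^n$, then it has at least $c(F)$ columns outside
$F$. Hence
$$\deg_Fp_Y=\#(Y\bks F)\le m(F)-c(F).$$
This proves the first assertion, and gives the bound needed in the second when
$I\subset F$. If $b\in I\bks F$, the same count for $X\bks b$ gives
$\deg_Fg\le m(F)-1-c(F)$ for all $g\in\CP(X\bks b)$.
\end{proof}

We next describe the complex that computes $\CP(X,f)$. Given graded subspaces
$A_F\subset\Pi$, indexed by some set of flats, let $C^0(A):=\Pi$ and
$$C^k(A):=\bigoplus_{F_1\subsetneq\cdots\subsetneq F_k}
\Pi/(A_{F_1}+\cdots+A_{F_k}),\qquad k\ge1,$$
with the differential
$$(dg)_{F_1,\ldots,F_{k+1}}:=\sum_{i=1}^{k+1}(-1)^{i-1}
g_{F_1,\ldots,\widehat{F_i},\ldots,F_{k+1}}.$$
Clearly $H^0(C(A))=\bigcap_FA_F$. We shall twice use the following observation.
\begin{quote}
$(*)$ Suppose that the index set has a least or a greatest element $F_0$, and that
$A_{F_0}\cap\Pi_j^0=0$. Then the part of $C(A)$ of degree $j$ is exact.
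\end{quote}
Indeed, adding $F_0$ to a chain does not change its summand in degree $j$. That part
of $C(A)$ is thus, up to signs and a shift, the mapping cone of an identity map.

\begin{theorem}\label{th:main}
Let $f$ be any polymatroid on $X$.
\begin{enumerate}
\item The following sequence, in which the flats range over $\CL(X)$, is exact:
$$0\to\CP(X,f)\to\Pi\to\bigoplus_F\Pi/\Pi_F\to
\bigoplus_{F\subsetneq G}\Pi/(\Pi_F+\Pi_G)\to\cdots .$$
\item For every $j\ge0$, the dimension of $\CP(X,f)\cap\Pi_j^0$ is
\begin{equation}\label{eq:hilb}
\sum_{\mathcal C}(-1)^{\#\mathcal C}\,\#\{\alpha\in\Z_{\ge0}^n:\ |\alpha|=j,\ \
\alpha_1+\cdots+\alpha_{c(F)}\ge e_f(F)\ \text{for all }F\in\mathcal C\},
\end{equation}
where $\mathcal C$ runs over all chains in $\CL(X)$, the empty one included. In
particular, the Hilbert series of $\CP(X,f)$ depends only on $f$ and the matroid
of $X$.
\end{enumerate}
\end{theorem}

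Exactness at the first direct sum is a theorem on Hermite interpolation. A form of
degree $j$ modulo $\Pi_F$ is a jet along $F^\perp$. The theorem says that such jets
can be interpolated simultaneously as soon as they are compatible along each
\emph{nested} pair of flats.

\begin{example}\label{ex:K4}
Let $f(S)=\frac32\#S$, and let
$$X=\begin{bmatrix}1&0&0&1&1&0\\0&1&0&-1&0&1\\0&0&1&0&-1&-1\end{bmatrix}$$
be the matrix of the complete graph on four vertices. The exponent $e_f$ is $4$ at
the four facets with three columns, $6$ at the three other facets, $6$ at the six
flats of dimension one, and $7$ at $0$. In degree $6$, formula (\ref{eq:hilb}) reads
$$28-(4\cdot6+3\cdot1+6\cdot7)+(12\cdot3+6\cdot1)=1,$$
and the corresponding polynomial is $p_X$. The full Hilbert series is
$$1+3q+6q^2+10q^3+11q^4+9q^5+q^6,$$
so $\dim\CP(X,f)=41$.
\end{example}

To prove Theorem~\ref{th:main}, we trade bounds on degrees for orders of vanishing.
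An {\bf order function} is a nondecreasing real function $\lambda$ on the subsets of
$X$ such that $\lambda(\emptyset)=0$ and
$$\lambda(S)+\lambda(T)\le\lambda(S\cup T)+\lambda(S\cap T).$$
For every nonzero flat $F$, now including $\C^n$, define
$$I_F:=\Ideal\{p_x:\ x\in F\},\qquad
k(F):=\fl{\lambda(X\cap F)}-r(F)+1,\qquad J_F:=I_F^{k(F)},$$
with $J_F=\Pi$ if $k(F)\le0$. Let $\CK_\lambda$ be the ideal sheaf on $\PP$ defined
by the intersection of the $J_F$, $0\ne F\in\CL(X)$.

Suppose that $M\lambda$ is integer-valued, for some integer $M\ge1$. An ordering
$x_1,\ldots,x_N$ of $X$, with initial segments $S_i:=\{x_1,\ldots,x_i\}$, defines a
{\bf greedy vector} $\alpha\in\Z_{\ge0}^X$ by
$$\alpha_{x_i}:=M\lambda(S_i)-M\lambda(S_{i-1}).$$
For $x_i\in S$ we have
$\alpha_{x_i}\ge M\lambda(S\cap S_i)-M\lambda(S\cap S_{i-1})$. Summation gives
\begin{equation}\label{eq:greedy}
\alpha(S)\ge M\lambda(S)\qquad\text{for all }S\subset X,
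\end{equation}
and equality holds for the initial segments. Let $\fa$ be the ideal sheaf generated
by the forms $p^\alpha:=\prod_xp_x^{\alpha_x}$, with $\alpha$ greedy. They all have
degree $M\lambda(X)$.

\begin{lemma}\label{lem:mult}
\hfill
\begin{enumerate}
\item If $M\lambda$ is integer-valued, then $\CK_\lambda=\Mult(\fa^{1/M})$.
\item For every order function $\lambda$, we have $H^i(\PP,\CK_\lambda(j))=0$
whenever $i>0$ and $j+n>\lambda(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By (\ref{eq:wonder}), the divisor of $p^\alpha$ on $W$ is
$\sum_F\alpha(X\cap F)E_F$. The divisors $E_F$ through a given point of $W$ come
from a chain of flats. Some ordering of $X$ has all the sets $X\cap F$ of this chain
as initial segments. Together with (\ref{eq:greedy}), this shows that
$$\fa\CO_W=\CO_W\Big(-M\sum_F\lambda(X\cap F)E_F\Big).$$
Hence $\Mult(\fa^{1/M})=\pi_*\CO_W(-\sum_Fk(F)E_F)$. Since $k(F)\ge0$ when $r(F)=1$,
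this is the sheaf of regular functions that vanish to order at least $k(F)$ along
each $\PP(F^\perp)$. That sheaf is $\CK_\lambda$.

2. The order functions with the same integer parts as $\lambda$ form a nonempty set
defined by finitely many weak or strict linear inequalities with integer
coefficients. This set has a rational point. Passing to that point changes neither
$\CK_\lambda$ nor the condition $j+n>\lambda(X)$. Now apply the first assertion and
Theorem~\ref{th:nadel}.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{pr:exact}
Let $\lambda$ be an order function, and let $C(J)$ be the complex of the ideals
$J_F$, indexed by all nonzero flats. Then $H^i(C(J))=0$ for $i>0$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$, the complex is the surjection
$\Pi\to\Pi/J_{\C}$. Let $n\ge2$, and fix a degree $j\ge0$. If $j<k(\C^n)$, then
$(*)$ applies with $F_0=\C^n$. We may therefore assume that
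\begin{equation}\label{eq:range}
j\ge k(\C^n)=\fl{\lambda(X)}-n+1.
\end{equation}
The chains that contain $\C^n$ now contribute nothing in degree $j$. So we may
replace $C(J)$ by the complex $C'$ of graded $\Pi$-modules indexed by the chains of
nonzero flats in $\CL(X)$. Let $\widetilde{C'}$ be the associated complex of sheaves
on $\PP$. The rest of the proof has three parts.

\smallskip
{\bf Part I: $\widetilde{C'}$ is a resolution of $\CK_\lambda$.}
Its cohomology sheaf in position $0$ is $\CK_\lambda$ by definition. Fix a point
$[\eta]\in\PP$, and let $F_\eta\ne\C^n$ be the span of the columns $x$ with
$p_x(\eta)=0$. If $F\not\subset F_\eta$, then $J_F$ is the unit ideal near $[\eta]$.
Thus only chains of flats contained in $F_\eta$ contribute to the stalk. If
$F_\eta=0$, there is nothing more to prove.

Otherwise, restrict $\lambda$ to $X\cap F_\eta$. This is an order function on a
matrix of smaller rank, and it has the same numbers $k(F)$. By induction, its
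complex of $\Sym(F_\eta)$-modules has no cohomology in positive positions. The stalk
of $\widetilde{C'}$ is obtained from that complex by base change along
$$\Sym(F_\eta)\to\CO_{\PP,[\eta]},\qquad x\mapsto p_x/\ell,$$
where $\ell$ is a linear form with $\ell(\eta)\ne0$. This map sends a basis of
$F_\eta$ to part of a regular system of parameters, so it is flat. The claim
follows.

\smallskip
{\bf Part II: each summand $Q$ of $C'$ satisfies $H^0(\widetilde Q(j))=Q_j$ and
$H^i(\widetilde Q(j))=0$ for $i>0$.}
For $Q=\Pi$ this holds because $j\ge0$. Otherwise, let $G$ be the largest flat in
the chain that indexes $Q$, and put $c:=c(G)\ge1$. Choose linear forms
$u_1,\ldots,u_c$ that span a complement of $\{p_x:x\in G\}$. All the ideals of the
chain are generated by elements of $\Sym(G)$, and one of them is $I_G^{k(G)}$. Hence
$$Q=Q'\otimes\C[u_1,\ldots,u_c],$$
where $Q'$ is finite-dimensional and lives in degrees at most $k(G)-1$. The finite
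projection $(u_1:\cdots:u_c)$ from the support of $\widetilde Q$ to $\PP^{c-1}$
therefore takes $\widetilde Q(j)$ to a direct sum of line bundles $\CO(j-d)$ with
$d\le k(G)-1$. By (\ref{eq:range}) and the monotonicity of $\lambda$,
$$j\ge\fl{\lambda(X\cap G)}-n+1=k(G)-c,$$
so $j-d\ge1-c$. In this range, $\CO(j-d)$ has no higher cohomology on $\PP^{c-1}$,
and its sections are the forms of degree $j-d$ in $u_1,\ldots,u_c$. (When $c=1$,
note that $j-d\ge0$.) This proves the claim.

\smallskip
{\bf Part III: conclusion.}
By Parts I and II, $\widetilde{C'}(j)$ is an acyclic resolution of $\CK_\lambda(j)$,
and its global sections form the part $C'_j$ of degree $j$. Consequently,
$$H^i(C'_j)=H^i(\PP,\CK_\lambda(j)).$$
By (\ref{eq:range}), $j+n>\lambda(X)$. Lemma~\ref{lem:mult} shows that the right
side vanishes for $i>0$.
\end{proof}

It remains to produce an order function from $f$, one degree at a time. For a chain
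of flats, we can choose linear coordinates $u_1,\ldots,u_n$ such that, for each $F$
in the chain, $I_F$ is generated by the last $r(F)$ of them. In these coordinates,
\begin{equation}\label{eq:adapted}
\Pi_F=\spam\{u^\alpha:\ \alpha_1+\cdots+\alpha_{c(F)}<e_f(F)\}.
\end{equation}

\begin{lemma}\label{lem:slice}
Let $0\le j<e_f(0)$. Let $\theta>0$ satisfy $f(S)+\theta<\fl{f(S)}+1$ for all
$S\subset X$. Put $s:=j+n-\theta$ and
$$\lambda(S):=\max\{0,\ s-f(X\bks S)\}.$$
Then $\lambda$ is an order function with $\lambda(X)=s$ and $k(\C^n)=j$. Moreover,
$$J_F\cap\Pi_j^0=\Pi_F\cap\Pi_j^0\qquad\text{for all }0\ne F\in\CL(X).$$
\end{lemma}

\begin{proof}
The function $\phi(S):=s-f(X\bks S)$ is nondecreasing and supermodular. The
supermodular inequality for $\lambda$ follows from that for $\phi$ if $\phi(S)$ and
$\phi(T)$ are both positive, and from monotonicity otherwise. Since $j<e_f(0)$, we
have $s<j+n\le f(X)$, so $\lambda(\emptyset)=0$. Since $0<\theta<1$, we have
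$\lambda(X)=s$ and $k(\C^n)=j$.

By (\ref{eq:adapted}), a form of degree $j$ lies in $\Pi_F$ if and only if it lies
in $I_F^{\,j-e_f(F)+1}$. The choice of $\theta$ gives
$\fl{\phi(X\cap F)}=j+n-1-\fl{f(X\bks F)}$, that is,
$$j-e_f(F)+1=\fl{\phi(X\cap F)}-r(F)+1.$$
If $\phi(X\cap F)\ge0$, this number is $k(F)$. If $\phi(X\cap F)<0$, neither this
number nor $k(F)$ is positive, and both ideals are $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
1. Fix a degree $j\ge0$. If $j\ge e_f(0)$, apply $(*)$ with $F_0=0$. If $j<e_f(0)$,
the chains that contain the flat $0$ contribute nothing in degree $j$. Take
$\lambda$ from Lemma~\ref{lem:slice}. Since $k(\C^n)=j$, the chains that contain
$\C^n$ contribute nothing to $C(J)$ in degree $j$. The remaining summands of the two
complexes agree in that degree, by the same lemma. Proposition~\ref{pr:exact} gives
the required exactness.

2. By (\ref{eq:adapted}), the summand indexed by a chain $\mathcal C$ has as a basis
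the monomials $u^\alpha$ that lie in none of the spaces $\Pi_F$, $F\in\mathcal C$.
Formula (\ref{eq:hilb}) is thus the alternating sum of the dimensions in degree $j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fractional zonotopal spaces and integer points}
\subsection{A review of divisors attached to polytopes}

Let $\Omega\subset\R^n$ be a rational polytope, and let $Y$ be a smooth projective
toric variety whose fan refines the normal fan of $\Omega$. If $u$ ranges over the
primitive ray generators and $a_u:=-\min_\Omega\langle\cdot,u\rangle$, then
$A:=\sum_ua_uD_u$ is a nef $\Q$-divisor. It is big if $\Omega$ has dimension $n$.
When $\Omega$ is a lattice polytope, the sections of $A$ are the Laurent polynomials
with exponents in $\Omega$. In general, with $K_Y=-\sum_uD_u$, the sections of
$K_Y+\ce A$ are the Laurent polynomials with exponents in the interior of $\Omega$.
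See \cite{Fu} for these standard descriptions. We also need the Kawamata--Viehweg
theorem.

\begin{theorem}[{\cite[Theorem 9.1.18]{La}}]\label{th:kv}
Let $B$ be a nef and big $\Q$-divisor on a smooth complex projective variety $Y$.
If the fractional part of $B$ has simple normal crossing support, then
$H^i(Y,K_Y+\ce B)=0$ for $i>0$.
\end{theorem}

We view a Laurent polynomial in $z_1,\ldots,z_n$ as a function of $t$ by setting
$z_i=\exp(t_i)$. Its least term is then its leading form at the identity of the
torus.

\subsection{The least spaces of translates}

Throughout this subsection, $X$ is an integer matrix.

\begin{definition}
For a polymatroid $f$ on $X$, let
$$Z(X,f):=\Big\{\sum_{x\in X}s_xx:\ s\in\R^X,\ \
\sum_{x\in S}|s_x|\le\tfrac12f(S)\ \text{for all }S\subset X\Big\}.$$
\end{definition}

If $f$ is given by weights $w$, this is the zonotope
$\sum_x[-\frac12w_xx,\frac12w_xx]$.

\begin{theorem}\label{th:points}
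Let $f$ be a polymatroid on $X$, let $v\in\R^n$ be arbitrary, and put
$$V:=\Z^n\cap(v+Z(X,f)).$$
\begin{enumerate}
\item $\CP(X,f)\subset\Pi(V)$.
\item No nonzero polynomial in $\CP(X,f)$ vanishes on $V$.
\item $\#V\ge\dim\CP(X,f)$. If equality holds, then $\CP(X,f)=\Pi(V)$.
\end{enumerate}
\end{theorem}

\begin{example}
The bound is attained in Example~\ref{ex:K4}. Identify $\R^3$ with the hyperplane
$y_1+\cdots+y_4=0$ in $\R^4$. Then $\Z^3$ becomes the set of its integer points, and
$Z(X,f)$ is given by $|y_i|\le\frac94$ and $|y_i+y_l|\le3$. This polytope contains
$44$ points with all coordinates in $\frac12+\Z$. Exactly six of them, the
permutations of $\frac32(1,1,-1,-1)$, are on the boundary. They form three opposite
pairs, and a small generic translation retains one point of each pair. So some
translate contains exactly $41$ integer points, and their least space is $\CP(X,f)$.
By the theorem, no translate contains fewer.
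\end{example}

The proof uses an extension lemma. Its argument follows the usual proof of the
restriction theorem for multiplier ideals \cite[\S9.5]{La}.

\begin{lemma}\label{lem:extend}
Let $j\ge0$ and $M\ge1$ be integers. Let $h_1,\ldots,h_l$ be Laurent polynomials
whose least terms all have degree $M(j+n)$, and let $\fa$ be the ideal sheaf on
$\PP$ generated by these least terms. Let $M\Omega_0$ be the convex hull of the
exponents of $h_1,\ldots,h_l$, and let $\delta>0$ be rational. Then every nonzero
form in $H^0(\PP,\Mult(\fa^{1/M})(j))$ is the least term of a Laurent polynomial
with exponents in $\Omega:=\Omega_0+[-\delta,\delta]^n$.
\end{lemma}

\begin{proof}
Choose $Y$ and $A$ for $\Omega$ as above. We have $A=A_0+A_1$, where $A_0$ belongs
to $\Omega_0$ and $A_1$ to the cube. The $h_i$ are sections of $MA_0$. Let $\fb$ be
their base ideal, and let $\sigma:Y_1\to Y$ be the blow-up of the identity of the
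torus, with exceptional divisor $E\cong\PP$. The hypothesis on the least terms says
that
$$\fb\CO_{Y_1}=\fb_1\cdot\CO_{Y_1}(-M(j+n)E),\qquad \fb_1\CO_E=\fa\ne0.$$
Let $\nu:Y_2\to Y_1$ be a log resolution of $\fb_1$, $E$ and the toric boundary that
is an isomorphism over the generic point of $E$. Write $E_2$ for the strict
transform of $E$, and $\fb_1\CO_{Y_2}=\CO_{Y_2}(-G)$. Then $E_2$ is not a component
of $G$. Set
$$B:=\nu^*\sigma^*A-(j+n)\nu^*E-\frac1MG,\qquad L:=K_{Y_2}+E_2+\ce B.$$
The divisor $M(B-\nu^*\sigma^*A_1)$ is globally generated, by the $h_i$, and $A_1$
is nef and big. So $B$ is nef and big. By Theorem~\ref{th:kv},
$H^1(Y_2,L-E_2)=0$, and the restriction map
\begin{equation}\label{eq:onto}
H^0(Y_2,L)\to H^0(E_2,L|_{E_2})
\end{equation}
is onto.

We identify its target. The support of $\nu^*\sigma^*A$ is disjoint from $E_2$, and
$G+E_2$ has simple normal crossing support. Also, $\CO(-E)|_E=\CO_\PP(1)$ and
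$K_E=\CO_\PP(-n)$. Adjunction gives
$$L|_{E_2}\cong\nu^*\CO_\PP(j)\otimes
\CO_{E_2}\big(K_{E_2/E}-\fl{\tfrac1MG|_{E_2}}\big).$$
Since $E_2\to E$ is a log resolution of $\fa$, the target of (\ref{eq:onto}) is
$H^0(\PP,\Mult(\fa^{1/M})(j))$.

We now consider the source. Since $K_{Y_1}=\sigma^*K_Y+(n-1)E$ and $G\ge0$,
$$\nu_*L\le\sigma^*(K_Y+\ce A)-jE,$$
with equality near the generic point of $E$. A section of $L$ is therefore a Laurent
polynomial with exponents in $\Omega$ that vanishes to order at least $j$ at the
identity. Its image under (\ref{eq:onto}) is its Taylor component of degree $j$.
The lemma follows from the surjectivity of (\ref{eq:onto}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:points}]
The last two assertions follow from the first and Theorem~\ref{th:least}. To prove
the first, let $g\ne0$ be a form of degree $j$ in $\CP(X,f)$. Then $j<e_f(0)$.

The set $v+Z(X,f)$ is compact, so it has an open neighborhood $U$ with
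$U\cap\Z^n=V$. The polymatroids with the same integer parts as $f$ are cut out by
linear inequalities with integer coefficients, so the rational ones are dense among
them. Choose such a rational polymatroid $f'$ close to $f$, a rational vector $v'$
close to $v$, and small positive rationals $\theta$ and $\delta$, so that
\begin{equation}\label{eq:inside}
v'+Z(X,f')+[0,\theta]^n+[-\delta,\delta]^n\subset U
\end{equation}
and so that Lemma~\ref{lem:slice} applies to $f'$, $j$ and $\theta$. Note that
$\CP(X,f')=\CP(X,f)$. Let $s=j+n-\theta$ and $\lambda$ be as in that lemma. Choose
$M$ such that $M\lambda$ takes even integer values, and $Mv'$ and $M\theta$ are
integral. By Lemmas~\ref{lem:slice} and~\ref{lem:mult},
$$g\in H^0(\PP,\CK_\lambda(j))=H^0(\PP,\Mult(\fa^{1/M})(j)),$$
where $\fa$ is generated by the forms $p^\alpha$ with $\alpha$ greedy.

For each greedy $\alpha$, and each $\beta\in\Z_{\ge0}^n$ with $|\beta|=M\theta$, put
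$$h_{\alpha,\beta}:=z^{Mv'}\prod_{x\in X}(z^{x/2}-z^{-x/2})^{\alpha_x}
\prod_{i=1}^n(z_i-1)^{\beta_i}.$$
This is a Laurent polynomial, because every $\alpha_x$ is even. Its least term is
$p^\alpha t^\beta$, of degree $Ms+M\theta=M(j+n)$. The monomials $t^\beta$ have no
common zero in $\PP$, so these least terms generate the sheaf $\fa$. Finally,
(\ref{eq:greedy}) gives
$$\frac{\alpha(S)}M=s-\frac{\alpha(X\bks S)}M\le s-\lambda(X\bks S)\le f'(S)
\qquad\text{for all }S\subset X.$$
Hence the exponents of $h_{\alpha,\beta}$, divided by $M$, lie in
$v'+Z(X,f')+[0,\theta]^n$. By Lemma~\ref{lem:extend} and (\ref{eq:inside}), $g$ is
the least term of a Laurent polynomial with exponents in $U\cap\Z^n=V$. That is,
$g\in\Pi(V)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limits of the fractional theory}

Theorem~\ref{th:main} covers the power ideal (\ref{eq:power}) whenever some
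polymatroid $f$ satisfies
$$0\le f(X\bks F)-\big(e(F)+c(F)-1\big)<1\qquad\text{for all }F\in\CL(X).$$
The constant $1$ cannot be increased, even for uniform matroids of rank three and
equal weights.

\begin{theorem}\label{th:sharp}
For every $\varepsilon>0$ there are a matroid of rank three, a polymatroid $f$ on
its ground set and an integer function $e$ on its proper flats with the following
properties.
\begin{enumerate}
\item $0\le f(X\bks F)-\big(e(F)+c(F)-1\big)<1+\varepsilon$ for every proper flat $F$.
\item The ideals (\ref{eq:power}) of two real realizations of the matroid have
different Hilbert series.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $k\ge3$ with $1/k<\varepsilon$. Choose $k$ distinct points in the real
projective plane, and two general lines $a_i,b_i$ through the $i$th point. No three
of the $2k$ lines are concurrent. So the matrix $X$ of their equations realizes the
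uniform matroid of rank three, whether or not the $k$ points are collinear.

Let $f(S):=(1-\frac1{2k})\#S$. For flats of dimension $0$, $1$ and $2$, the quantity
$f(X\bks F)-c(F)+1$ equals
$$2k-3,\qquad 2k-3+\frac1{2k},\qquad 2k-3+\frac1k,$$
respectively. Put $e(F):=2k-4$ at the facets spanned by $a_i$ and $b_l$ with
$i\ne l$, and $e(F):=2k-3$ at all other proper flats. The first property holds.

In degree $2k-4$, the kernel of (\ref{eq:power}) consists of the forms that vanish
at the $k(k-1)$ points $a_i\cap b_l$, $i\ne l$. Together with the $k$ chosen points,
these make up the complete intersection $\Gamma$ of two curves of degree $k$. By the
Cayley--Bacharach theorem \cite[Theorem CB7]{EGH}, their failure to impose
independent conditions in degree $2k-4$ equals the dimension of the space of linear
forms that vanish at the $k$ chosen points, modulo those that vanish on $\Gamma$.
No nonzero linear form vanishes on $\Gamma$. The kernel therefore has dimension
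$$\binom{2k-2}2-k(k-1)+1$$
in degree $2k-4$ if the chosen points are collinear, and one less if they are not.
\end{proof}

\begin{remark}\label{rem:fano}
Formula (\ref{eq:hilb}) makes sense for an abstract matroid. By
Theorem~\ref{th:main}, its nonnegativity for all $f$ and $j$ is necessary for
realizability over $\C$. This condition is not vacuous. Take the Fano matroid, with
$f(S)=\frac57\#S$. Then $e_f$ equals $2$ at the seven facets and $3$ at the other
proper flats, so for $j=2$ the formula gives
$$6-7=-1.$$
Theorem~\ref{th:main} is therefore false in characteristic two. In particular,
(\ref{eq:hilb}) is not the result of a count that can be carried out in every
matroid, as the activity formulas of the classical theory are.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
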